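\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A short proof of the tight asymptotics of clique-chromatic numbers of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique coloring of a graph is a vertex coloring in which no inclusion maximal clique is monochromatic. Settling a conjecture of Alon and Krivelevich, Demidovich and Zhukovskii proved that, with high probability, an optimal clique coloring of $G(n,\frac12)$ has $\frac12\log_2 n-\Theta(\ln\ln n)$ colors. We give a short proof of their theorem, with the same constants in the second-order terms. By Harris's inequality, some color class can halve every set outside it in many ways. Repeated halving and Janson's inequality then give a maximal clique inside this class. A variant of the argument covers every constant edge probability.
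\end{abstract}

\section{Introduction}
The \textit{clique chromatic number} $\chi_c(G)$ is the least number of colors with which the vertices of a graph $G$ can be colored so that every inclusion maximal clique, other than an isolated vertex, receives at least two colors. We study it for the \textit{random graph} $G(n,p)$ on $[n]=\{1,\ldots,n\}$, whose edges appear independently with a constant probability $p$. An event holds \textit{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Whp there are no isolated vertices, so the convention about them is immaterial. We write $\log$ for $\log_2$.

McDiarmid, Mitsche and Pra\l at \cite{MMP} showed that whp $\chi_c(G(n,\frac12))\leqslant(\frac12+o(1))\log n$. Alon and Krivelevich \cite{AK} obtained the lower bound $\frac1{2000}\log n$ and conjectured that the constant $\frac12$ is correct. Demidovich and Zhukovskii \cite{DZ} confirmed this in a strong form: whp
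\begin{equation}\label{eq:DZ}
\tfrac12\log n-(3+o(1))\log\ln n\leqslant\chi_c\left(G\left(n,\tfrac12\right)\right)\leqslant\tfrac12\log n-\left(\tfrac12-o(1)\right)\log\ln n .
\end{equation}
We give a simpler proof of \eqref{eq:DZ}, which also reduces both error terms to constants.

\begin{theorem}\label{main}
With high probability
\[
\tfrac12\log n-3\log\log n-4\leqslant\chi_c\left(G\left(n,\tfrac12\right)\right)\leqslant\tfrac12\log n-\tfrac12\log\log n+4 .
\]
\end{theorem}

The upper bound is proved in Section \ref{sec:upper}. It uses the greedy coloring of \cite{MMP} and the first moment argument of \cite{DZ}; we only shorten the calculation.

The new part is the lower bound, proved in Section \ref{sec:lower}. Its frame is due to Alon and Krivelevich: find a good color class $Y$ by the pigeonhole principle, find many subsets of $Y$ with no common neighbor outside $Y$, and use Janson's inequality to show that one of them is a clique. In \cite{AK,DZ}, a class is good if every outside vertex has many non-neighbors in it. This leaves much work to do, because an outside vertex may still be adjacent to nearly all of $Y$. In \cite{DZ}, the outside vertices are sorted into three types by degree, and disjoint subsets of $Y$ are constructed to suit each type. The resulting probability bound is too weak for a union bound over all $Y$, so a restricted family of sets and an iterative selection of color classes are needed as well.

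We ask more of $Y$: for every \emph{set} $W$ of outside vertices, many vertices of $Y$ should be adjacent to at most about half of $W$. The required subsets of $Y$ are then found greedily, and a plain union bound over all $Y$ suffices. The stronger requirement costs nothing. A given vertex is adjacent to none of $s$ other vertices with probability $2^{-s}$. By Harris's inequality, it is adjacent to at most half of each of $s$ sets with probability at least $2^{-s}$, however these sets overlap. This last observation is the argument behind Kleitman's theorem on unions of intersecting families \cite{Kl}. We combine it with the standard replacement of a set by a small random sample, as in \cite{LY}.

For $p\to0$, the clique chromatic number is studied in \cite{MMP,LMW,FW}. The lower bounds of Fernandez and Warnke \cite{FW} also follow the frame of \cite{AK} and treat outside vertices of high degree separately.

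\medskip
Throughout, $n$ is large and $N(x)$ is the neighborhood of $x$. We use three textbook inequalities.
\begin{itemize}
\item \textit{Chernoff's bound} \cite[Theorems 2.1 and 2.10]{JLR}. If $X$ is binomial or hypergeometric and $a\geqslant0$, then ${\sf P}(X\leqslant{\sf E}X-a)\leqslant e^{-a^2/(2{\sf E}X)}$.
\item \textit{Harris's inequality} \cite{Har}. If events $A_1,\ldots,A_s$ in $G(n,p)$ are decreasing, that is, preserved by deleting edges, then ${\sf P}(\bigcap_i A_i)\geqslant\prod_i{\sf P}(A_i)$.
\item \textit{Janson's inequality} \cite[Theorem 2.14]{JLR}. Let $(K_\alpha)$ be a finite family of vertex sets of size at least $2$, with repetitions allowed,\footnote{To reduce to distinct sets, add to the set of pairs of each $K_\alpha$ a private element that is present with probability $1$.} and let $A_\alpha$ be the event that $K_\alpha$ is a clique of $G(n,p)$. Put $\mu=\sum_\alpha{\sf P}(A_\alpha)$ and $\Delta=\sum{\sf P}(A_\alpha\cap A_\beta)$, where the last sum is over ordered pairs with $|K_\alpha\cap K_\beta|\geqslant2$, including $\alpha=\beta$. Then the probability that no $A_\alpha$ occurs is at most $e^{-\mu^2/(2\Delta)}$.
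\end{itemize}

\section{Upper bound}\label{sec:upper}
Let $r=\lceil\frac12\log n-\frac12\log\log n\rceil+2$. Color each vertex that has a neighbor in $[r]$ by its smallest such neighbor, and give all other vertices the color $r+1$. A clique of color $i\leqslant r$ is not maximal, since the vertex $i$ extends it. A clique of color $r+1$ with at least two vertices has no neighbors in $[r]$, and hence is disjoint from $[r]$.

\begin{claim}\label{claim}
Whp no maximal clique of $G(n,\frac12)$ is disjoint from $[r]$ and has no neighbors in $[r]$.
\end{claim}

The short first moment calculation is in Appendix A. It follows that whp $\chi_c(G(n,\frac12))\leqslant r+1$, which gives the upper bound in Theorem \ref{main}.

\section{Lower bound}\label{sec:lower}
\subsection{Rich sets}
Put
\[
k=\lceil\log n\rceil+2,\qquad m=\lceil8k^2\sqrt n\,\rceil,\qquad s=\lfloor\tfrac12\log n-3\log\log n\rfloor-4,
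\]
and note that $4n\leqslant2^k<8n$.

\begin{definition}\label{def}
A vertex $x$ \textbf{halves} a set $W\subseteq[n]$ if $|N(x)\cap W|\leqslant\frac12\left(1+\frac1k\right)|W|$. A set $Y\subseteq[n]$ is \textbf{rich} if every $W\subseteq[n]\setminus Y$ is halved by at least $m+k$ vertices of $Y$.
\end{definition}

\begin{lemma}\label{lem:rich}
Whp every rich set contains a maximal clique of $G(n,\frac12)$ with at least $k$ vertices.
\end{lemma}

We prove this in Section \ref{sec:rich}, after showing that whp every coloring with $s$ colors has a rich class.

\subsection{Simultaneous halving}
\begin{lemma}\label{lem:halve}
Whp, for all $W_1,\ldots,W_s\subseteq[n]$, at least $s(m+k)$ vertices halve all of $W_1,\ldots,W_s$.
\end{lemma}

\noindent\textbf{Proof.} Let $t=8k^3$. Fix lists $T_1,\ldots,T_s$ of $t$ vertices each, with repetitions allowed. Call a vertex \textit{light} if it appears in no list and, for every $i$, is adjacent to at most $t/2$ entries of $T_i$, counted with multiplicity.

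Let $x$ appear in no list. The event that $x$ is adjacent to at most $t/2$ entries of $T_i$ is decreasing. Its probability is at least $\frac12$, by the symmetry between edges and non-edges. So, by Harris's inequality, $x$ is light with probability at least $2^{-s}$. For different $x$ these events depend on disjoint sets of pairs. Thus the number of light vertices is binomial, with mean at least
\[
(n-st)2^{-s}\geqslant(16-o(1))\sqrt n\log^3n .
\]
Since $s(m+k)=(4+o(1))\sqrt n\log^3n$, Chernoff's bound shows that there are fewer than $s(m+k)$ light vertices with probability at most $e^{-\sqrt n}$. There are only $n^{st}=e^{o(\sqrt n)}$ choices of the lists. Hence whp every choice has at least $s(m+k)$ light vertices.

Fix a graph with this property and sets $W_1,\ldots,W_s$. Every vertex halves the empty set, so we may assume that all $W_i$ are nonempty. Draw the entries of $T_i$ from $W_i$ uniformly and independently. If $x$ does not halve $W_i$, then the number of entries adjacent to $x$ is binomial with mean between $\frac t2+\frac t{2k}$ and $t$. By Chernoff's bound, it is at most $\frac t2$ with probability at most $e^{-t/(8k^2)}=e^{-k}<\frac1n$. We can therefore choose each $T_i$ so that every vertex adjacent to at most $t/2$ of its entries halves $W_i$. For these lists, every light vertex halves all of $W_1,\ldots,W_s$. \done

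\subsection{A rich color class}
Let $G$ satisfy the conclusions of Lemmas \ref{lem:rich} and \ref{lem:halve}, and suppose that it has a clique coloring with classes $Y_1,\ldots,Y_s$, some possibly empty. By Lemma \ref{lem:rich}, no class is rich. So for each $i$ some set $W_i$ is halved by fewer than $m+k$ vertices of $Y_i$. As the classes cover $[n]$, fewer than $s(m+k)$ vertices halve all of $W_1,\ldots,W_s$, contrary to Lemma \ref{lem:halve}. Thus whp $\chi_c(G(n,\frac12))\geqslant s+1$, which gives the lower bound in Theorem \ref{main}.

\subsection{Proof of Lemma \ref{lem:rich}}\label{sec:rich}
Fix $Y\subseteq[n]$ and reveal the edges between $Y$ and $[n]\setminus Y$. They determine whether $Y$ is rich; suppose that it is. Using only these edges, we build a family $\mathcal F$ of $m^k$ sequences $(x_1,\ldots,x_k)$ of distinct vertices of $Y$.

Given an initial segment $(x_1,\ldots,x_j)$ with $0\leqslant j<k$, let $W$ be the set of vertices outside $Y$ adjacent to all of $x_1,\ldots,x_j$. Since $Y$ is rich, we can fix $m$ vertices of $Y\setminus\{x_1,\ldots,x_j\}$ that halve $W$. These are the allowed values of $x_{j+1}$.

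For a completed sequence, the number of common neighbors outside $Y$ is at most
\[
n2^{-k}\left(1+\tfrac1k\right)^k<\tfrac e4<1 .
\]
So if a member of $\mathcal F$ forms a clique, then any maximal clique containing it lies in $Y$.

Now reveal the edges inside $Y$ and apply Janson's inequality to the vertex sets of the members of $\mathcal F$. Here $\mu=m^k2^{-\binom k2}$. A given $K\in\mathcal F$ shares exactly $i$ vertices with at most $\binom ki k^im^{k-i}\leqslant k^{2i}m^{k-i}$ sequences $K'\in\mathcal F$. Indeed, choose the $i$ positions of $K'$ that hold vertices of $K$, and then read $K'$ from left to right. There are at most $k$ options at each chosen position and at most $m$ at every other one. Both sequences of such a pair form cliques with probability $2^{-2\binom k2+\binom i2}$. Since $\binom i2=1+\frac{(i+1)(i-2)}2$ and $2^{(k+1)/2}<4\sqrt n$, we get
\begin{equation}\label{eq:janson}
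\frac{\Delta}{\mu^2}\leqslant\sum_{i=2}^k\left(\frac{k^2}m\right)^i2^{\binom i2}
\leqslant\frac1{32n}\sum_{i=2}^k\left(\frac{2^{(i+1)/2}}{8\sqrt n}\right)^{i-2}
\leqslant\frac1{32n}\sum_{i\geqslant2}2^{2-i}=\frac1{16n}.
\end{equation}
Hence the probability that $Y$ is rich and contains no maximal clique with at least $k$ vertices is at most $e^{-8n}$. A union bound over the $2^n$ sets $Y$ finishes the proof. \done

\section{Conclusion}
The lower bound rests on two facts: every coloring with $s$ colors has a rich class, and every rich set contains a maximal clique. We used the symmetry of $G(n,\frac12)$ once, in Lemma \ref{lem:halve}. It can be avoided by adjusting the definition of halving, which gives the following extension.

\begin{theorem}\label{general}
Let $p\in(0,1)$ be constant and $q=1-p$. With high probability
\[
\tfrac12\log_{1/q}n-3\log_{1/q}\ln n-O(1)\leqslant\chi_c(G(n,p))\leqslant\tfrac12\log_{1/q}n-\tfrac12\log_{1/q}\ln n+O(1).
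\]
\end{theorem}

Demidovich and Zhukovskii \cite{DZ} note that their method applies to $p\geqslant\frac12$, and they leave the asymptotics for $p<\frac12$ open; see also \cite[Section 6]{FW}. Theorem \ref{general} answers this question. Its proof is in Appendix B, which is not needed for Theorem \ref{main}. We have not determined the coefficient of the second-order term, which lies between $\frac12$ and $3$.

\section*{Appendix A: proof of Claim \ref{claim}}
Let $X_j$ count the maximal cliques of size $j$ that are disjoint from $[r]$ and have no neighbors in $[r]$. Then
\[
{\sf E}X_j=\binom{n-r}j2^{-rj}\,2^{-\binom j2}\left(1-2^{-j}\right)^{n-r-j}.
\]
If $j<\frac12\log n$, then ${\sf E}X_j\leqslant n^{j}e^{-\sqrt n/2}$, and these terms sum to $o(1)$.

Let $j\geqslant\frac12\log n$. Put $u=n2^{-r}$ and $z=2n2^{-j}/j$, so that $u^2\leqslant\frac1{16}n\log n\leqslant\frac18jn$. Using $(r+j)2^{-j}\leqslant1$ and then $ze^{-z}\leqslant1/e$, we obtain
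\[
{\sf E}X_j\leqslant\left(\frac{eu}j\right)^j\left(\frac{jz}n\right)^{j/2}e^{1-jz/2}
=e\left(\frac{e^2u^2}{jn}\,ze^{-z}\right)^{j/2}\leqslant e\left(\frac e8\right)^{j/2}.
\]
These terms also sum to $o(1)$, and Markov's inequality gives the claim. \done

\section*{Appendix B: proof of Theorem \ref{general}}
We list the changes to the proof of Theorem \ref{main}. All constants may depend on $p$.

\medskip
\noindent\textbf{Upper bound.} Use the same coloring, where $r$ is now the least integer such that $u=nq^r$ satisfies $u^2\leqslant\frac p8n\log_{1/p}n$. Then $r=\frac12\log_{1/q}n-\frac12\log_{1/q}\ln n+O(1)$ and
\[
{\sf E}X_j=\binom{n-r}jq^{rj}p^{\binom j2}(1-p^j)^{n-r-j}.
\]
For $j<\frac12\log_{1/p}n$ this is at most $n^je^{-\sqrt n/2}$. For the other $j$, putting $z=2np^j/j$ gives
\[
{\sf E}X_j\leqslant e\left(\frac{e^2u^2}{2pjn}\,ze^{-z}\right)^{j/2}\leqslant e\left(\frac e8\right)^{j/2}.
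\]
So whp $r+1$ colors suffice.

\medskip
\noindent\textbf{Halving.} In Definition \ref{def}, replace the condition on $x$ by $|N(x)\cap W|\leqslant g(|W|)$, where $g(0)=0$ and $g(w)=\min\{w-1,\,pw+w^{0.9}\}$ for $w\geqslant1$.

Let nonnegative integers $w_j$ satisfy $w_0\leqslant n$ and $w_{j+1}\leqslant g(w_j)$. By concavity, $w_{j+1}^{0.1}\leqslant p^{0.1}w_j^{0.1}+1/p$, and so $w_j^{0.1}\leqslant(p^jn)^{0.1}+O(1)$. Thus $w_j=O(1)$ for $j=\lceil\log_{1/p}n\rceil$. The sequence decreases strictly until it vanishes, so $w_k=0$ for $k=\lceil\log_{1/p}n\rceil+C_1$ with a suitable integer constant $C_1$. Use this $k$, and put
\[
m=\lceil C_2k^2\sqrt n\,\rceil,\qquad s=\lfloor\tfrac12\log_{1/q}n-3\log_{1/q}\ln n-C_3\rfloor .
\]
Here $C_2$ is large in terms of $C_1$, and $C_3$ is so large that $nq^s\geqslant3s(m+k)$.

\medskip
\noindent\textbf{Lemma \ref{lem:rich}.} By the choice of $k$, no member of $\mathcal F$ has a common neighbor outside $Y$. Since $p^{-k}=O(n)$ and $C_2$ is large, \eqref{eq:janson} becomes
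\[
\frac\Delta{\mu^2}\leqslant\sum_{i=2}^k\left(\frac{k^2}m\right)^ip^{-\binom i2}\leqslant\frac1{pC_2^2n}\sum_{i=2}^k\left(\frac{p^{-(i+1)/2}}{C_2\sqrt n}\right)^{i-2}\leqslant\frac1{16n},
\]
and the same union bound applies.

\medskip
\noindent\textbf{Lemma \ref{lem:halve}.} Let $t=\lceil n^{1/4}\rceil$, and replace the lists by nonempty sets $T_i$ of size at most $t$. Call $x$ light if it lies in none of them and
\[
|N(x)\cap T_i|\leqslant\min\left\{|T_i|-1,\ p|T_i|+\sqrt{|T_i|}\right\}\quad\text{for every }i.
\]
For $w\geqslant1$, a variable with distribution $\mathrm{Bin}(w,p)$ exceeds $w-1$ with probability $p^w\leqslant p$. By Chebyshev's inequality, it exceeds $pw+\sqrt w$ with probability at most $pq\leqslant p$. So, whichever term attains the minimum, each of the $s$ conditions has probability at least $q$. By Harris's inequality, the mean number of light vertices is at least $(n-st)q^s\geqslant2s(m+k)$. There are at most $n^{st}=e^{o(\sqrt n)}$ choices of the sets. As before, whp every choice has at least $s(m+k)$ light vertices.

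Given nonempty sets $W_i$, take $T_i=W_i$ when $|W_i|\leqslant t$. Otherwise $g(|W_i|)\geqslant(p+n^{-0.1})|W_i|$, and we let $T_i$ be a uniformly random $t$-subset of $W_i$. By Chernoff's bound, a vertex that does not halve $W_i$ has at most $pt+\sqrt t$ neighbors in $T_i$ with probability at most
\[
\exp\left(-\frac{(tn^{-0.1}-\sqrt t\,)^2}{2t}\right)=e^{-\Omega(n^{0.05})}<\frac1n .
\]
So the $T_i$ can be chosen so that every light vertex halves all the $W_i$.

Both lemmas therefore hold for $G(n,p)$, and the pigeonhole argument of Section \ref{sec:lower} gives $\chi_c(G(n,p))\geqslant s+1$ whp. \done

\end{document}
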